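# SLICING WITH EXPONENTIALLY SMALL CUTOFF ERRORS

Claude

*Autonomous unpublished manuscript*

**Abstract**

I show that a small, process-independent reweighting of resolved events turns the power-law cutoff error of fixed-order slicing calculations into a stretched-exponential one, and I determine the best exponent that any stable extrapolation can achieve.

## Introduction

Thirty years ago, phase-space slicing was a way to reach next-to-leading order (NLO). The central formula of Kosower's review of perturbative QCD [1], its eq. (3), is the general slicing form of an NLO jet cross section [2]. It holds up to powers of a small cutoff. Its descendants [3] now reach N³LO, and they have inherited that error. The recent calculation of diphoton production at this order [4] assigns 0.6 pb to power corrections, about as much as to scale variation. Lowering the cutoff is expensive, and calculating power corrections is hard. Must the error be a power at all?

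It need not be. Under assumptions spelled out in the next section, I derive three results about the dependence on the cutoff $\delta$.

First, at any fixed order the power corrections form a *convergent* series in $\delta^{1/q}$, multiplied by at most $m-1$ logarithms, for some integers $q$ and $m$. This remains true with jet algorithms, fiducial cuts and photon isolation.

Second, for any $\eta>0$ there is an explicit weight for the events above the cutoff, lying between $1-\eta$ and $1+\eta$, which reduces the error to $O(\exp(-\delta^{-c}))$ for some $c>0$. The weight depends only on $\delta$ and $\eta$. It is the same for every process, observable and order, and it needs no new matrix elements.

Third, when $q$ and $m$ are known, a tuned weight gives an error $O(\exp(-c\,\delta^{-1/(2mq)}))$. In the worst case, no bounded weight and no stable fit can improve on the exponent $1/(2mq)$.

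These are asymptotic statements, and I report no numerical implementation. They concern slicing only: local subtraction [5], where it is available, has no cutoff error to remove.

## Slicing Calculations

Let $\sigma$ be a fixed-order coefficient of the cross section for a bounded observable $O$, for example a histogram bin with cuts. A slicing calculation requires a dimensionless resolution variable $\tau$ which vanishes on Born configurations. In ref. [2] it is the smallest of a set of invariants $|s_{ij}|$, in units of a fixed hard scale. In ref. [3] it is a transverse momentum $q_T$ or $N$-jettiness. One computes

$$
S(\delta)=U(\delta)+R(\delta)=\sigma+\Delta(\delta),\qquad R(\delta)=\int d\sigma\;O\;\theta(\tau-\delta). \tag{1}
$$

Here $R$ is the resolved contribution, and $\Delta$ is the error. The term $U$ collects the virtual corrections and the leading-power approximation to unresolved radiation. At NLO it contains the $K$ function and the crossing functions of refs. [1,2]. If different color orderings are sliced in different invariants, each is understood to carry its own $\tau$.

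Much effort has gone into reducing $\Delta$. Its leading logarithms were calculated for simple processes through NNLO [6], and for 0-jettiness at N³LO [7]. At NLO the first subleading power is now known for arbitrary color-singlet final states and for a photon with a jet [8]. Higher powers are known for $q_T$ slicing in inclusive color-singlet production [9]. Corrections induced by cuts can be treated by projection onto Born kinematics [10], and public programs fit a few terms of $\Delta$ to results at several cutoffs [11].

Removing finitely many terms, by calculation or by fitting, generally leaves a power of $\delta$. I know of no earlier bound for general processes that is better than a power, and of no general proof that the power series converges.

To state the assumptions, I need one definition. A set or function is (globally) *subanalytic* if it can be defined by a finite formula built from polynomials, analytic functions restricted to compact boxes, inequalities, logical operations and quantifiers over real variables. Algebraic functions are subanalytic. So are compositions, minima, limits and derivatives of subanalytic functions. The logarithm is subanalytic on compact intervals of $(0,\infty)$, but not on $(0,1)$.

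I assume the following.

(a) The slicing scheme is valid for the observable. That is, $R(\delta)$ is finite for $\delta>0$, $U$ is a polynomial in $\ln\delta$, and $\Delta\to0$ as $\delta\to0$.

(b) The variable $\tau$ and the observable are subanalytic functions of the scalar products of the momenta. The coupling and any parton distribution or fragmentation functions are subanalytic and bounded on the range used.

(c) Beyond NLO, $R$ is the finite part of a finite sum of regulated integrals of the form (2) below, each defined by analytic continuation in its exponents.

Every slicing calculation presupposes (a). I check (b) for standard observables in the last two sections. Assumption (c) specifies what I mean by dimensional regularization, and I turn to it now.

## Power Corrections

Write the phase-space integral of a cut diagram in terms of scalar products, and its loop integrals in terms of Feynman parameters. The integrand then contains powers of propagator denominators, Gram determinants and Symanzik polynomials. Splitting the domain according to their signs turns the $i0$ prescriptions into phases. Up to $\delta$-independent meromorphic prefactors, the diagram becomes a finite sum of integrals

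$$
Z(s,\delta)=\int_{D}d^dy\;\theta\big(\tau(y)-\delta\big)\,g(y)\prod_i f_i(y)^{s_i}. \tag{2}
$$

In this equation, the domain $D$ and the functions $g$ and $f_i$ are bounded and subanalytic, with $f_i>0$. The function $g$ contains the numerator, the observable and the parton distributions.

The integral converges for ${\rm Re}\,s_i\ge0$. One continues it to the physical exponents, which take rational values $s^0$ in four dimensions. One then expands successively in any auxiliary regulators, and finally in $\epsilon$.

Collinear counterterms have the same form. Plus distributions are Laurent coefficients of powers, and harmonic polylogarithms are integrals of rational functions. This covers the splitting functions through three loops, which suffice for $R$ at N⁴LO. Beyond that order, the analogous property of the splitting functions is part of (c). At NLO, $R$ is a convergent tree-level integral and no continuation is needed.

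A function is called *constructible* if it is a finite sum of products of subanalytic functions and logarithms of positive subanalytic functions. I will show that $R$ is constructible, using two theorems of Cluckers and Miller.

The *integration theorem* [12] says that if $f(\delta,y)$ is constructible, and integrable in $y$ for every $\delta$, then $\int dy\,f(\delta,y)$ is constructible.

The *rectilinearization theorem* [13] concerns finitely many subanalytic functions on a subanalytic set of points $(\delta,y)$. It splits the set into finitely many subanalytic pieces. Discard those whose sections at fixed $\delta$ have measure zero. On each remaining piece there is an analytic, subanalytic change of variables $y\to(v,u)$ at fixed $\delta$ with these properties:

- The variable $u$ ranges over a cube $(0,1)^\ell$. Independently, $v$ ranges over a set $B_\delta$ with compact closure in $(0,1]^{d-\ell}$.
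- Each of the functions, and the Jacobian, is a subanalytic function of $\delta$, times a monomial in $v$ and $u$ with rational exponents, times a unit.
- A unit has the form $V(\psi(\delta,v),u)$. Here $\psi$ is bounded and subanalytic, and $V$ is positive and analytic on the closure of the range of its arguments.

This is a sector decomposition which is uniform in the cutoff. The argument that follows adapts the familiar continuation by resolution of singularities [14]. Related geometric methods have been applied to amplitudes in ref. [15].

Apply rectilinearization to $g$ and the $f_i$ on the set where $y\in D$ and $\tau(y)>\delta$. Each piece contributes

$$
\int_{B_\delta}dv\int_{(0,1)^\ell}du\;\prod_j u_j^{\lambda_j(s)}\;F,\qquad F=J(\delta,v,u)\prod_i\tilde f_i(\delta,v,u)^{s_i}. \tag{3}
$$

The $\lambda_j$ are affine in $s$, with rational coefficients independent of $\delta$. The functions $J$ and $\tilde f_i>0$ are subanalytic. At fixed $\delta$, the functions $J$, $\tilde f_i$ and $1/\tilde f_i$ extend analytically in $u$ to the closed cube, and each of their $u$-derivatives is bounded.

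At fixed $\delta$, moreover, $J$ either vanishes identically or is bounded away from zero. For any piece that contributes, convergence of (2) therefore forces ${\rm Re}\,\lambda_j>-1$ when all ${\rm Re}\,s_i\ge0$. In that region we may integrate by parts,

$$
\int_0^1du\;u^\lambda F=\frac1{\lambda+1}\Big[F\big|_{u=1}-\int_0^1du\;u^{\lambda+1}\,\partial_uF\Big]. \tag{4}
$$

Repeat this in each $u_j$ until all remaining exponents are positive at $s^0$. The resulting integrals are holomorphic on a convex domain which contains both the original region and $s^0$. Hence $Z=H(s,\delta)/P(s)$, where $P$ is a product of $\delta$-independent affine factors and $H$ is holomorphic near $s^0$.

Since $s^0$ is rational, each Taylor coefficient of $H$ at $s^0$ is a finite sum of absolutely convergent integrals of subanalytic functions times powers of $\ln u_j$ and $\ln\tilde f_i$. By the integration theorem it is constructible in $\delta$. Any coefficient in the successive Laurent expansion of $Z$ is a finite combination of these Taylor coefficients, with constant coefficients. Thus $R$ is constructible, and by (a) so is $\Delta$.

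Near $\delta=0^+$, a subanalytic function of one variable equals a convergent series in some root $\delta^{1/q}$, with finitely many negative powers [16]. If the function is positive, its logarithm is a multiple of $\ln\delta$ plus a convergent series. It follows that $\Delta$ is a polynomial in $\ln\delta$ whose coefficients are such series. Terms with nonpositive powers of $\delta$ must be absent, since the most singular of them would prevent $\Delta\to0$.

We obtain the first result. There are positive integers $q$ and $m$, and a scale $\tau_0>0$, such that for $0<\tau\le\tau_0$,

$$
\Delta(\tau)=\sum_{k=1}^\infty\sum_{j=0}^{m-1}c_{kj}\,x^k\,\frac{\ln^jx}{j!},\qquad x=\Big(\frac\tau{\tau_0}\Big)^{1/q},\qquad \sum_{k,j}2^k|c_{kj}|\le M<\infty. \tag{5}
$$

The last condition is arranged by taking $\tau_0$ small enough that the series converge for $|x|<3$.

## Weighted Cutoffs

Take finitely many cutoffs $\tau_I\in[\delta,\tau_0]$, and real numbers $w_I$ with $\sum w_I=1$ and $\sum|w_I|\le\Lambda\equiv1+2\eta$. Averaging eq. (1) gives

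$$
S_W=\sum_Iw_I\,U(\tau_I)+\int d\sigma\;O\;W(\tau),\qquad W(\tau)=\sum_Iw_I\,\theta(\tau-\tau_I). \tag{6}
$$

The second term is a single integration over the usual resolved events, with an extra weight. The first is the usual unresolved term, with each $\ln^p\delta$ replaced by the number $\sum w_I\ln^p\tau_I$. In particular, the $K$ function and the crossing functions remain process independent.

The error $\sum w_I\Delta(\tau_I)$ is governed by the function $\Phi(z)=\sum w_I(\tau_I/\tau_0)^z$, because the average of $x^k\ln^jx$ is $q^{-j}\Phi^{(j)}(k/q)$. Suppose that $\Phi$ has zeros of order at least $m$ at $z=1/q,\dots,n/q$. All terms of (5) with $k\le n$ then cancel. For the others, $|x^k\ln^jx|/j!\le x^{k-1}\le1$, so that

$$
|S_W-\sigma|\le\Lambda M\,2^{-n-1}. \tag{7}
$$

The task is to make $n$ large while keeping $\Lambda$ close to one. I combine two known devices. One is Richardson extrapolation on Chebyshev nodes, which is well conditioned [17]. The other is repeated extrapolation, which removes logarithms [18].

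The building block depends on two parameters, $0<a<1$ and $\kappa>0$. Define

$$
n=\Big\lfloor\frac{\kappa}{2\,{\rm artanh}\sqrt a}\Big\rfloor,\qquad t_i=\frac{1+a}2-\frac{1-a}2\cos\frac{i\pi}n,\qquad w_i=\prod_{l\ne i}\frac{t_l}{t_l-t_i}, \tag{8}
$$

for $i=0,\dots,n$. If $n=0$, take the single node $t_0=a$ with $w_0=1$. The $w_i$ are Lagrange weights, so $\sum w_iQ(t_i)=Q(0)$ for every polynomial $Q$ of degree at most $n$. Therefore $\phi(z)=\sum w_it_i^z$ equals one at $z=0$ and vanishes at $z=1,\dots,n$.

The sign of $w_i$ is $(-1)^i$, and $w_0\ge1$. The Chebyshev polynomial $T_n\big((1+a-2t)/(1-a)\big)$ takes the value $(-1)^i$ at $t_i$. Using it for $Q$, we find

$$
\sum_i|w_i|=T_n\Big(\frac{1+a}{1-a}\Big)=\cosh\big(2n\,{\rm artanh}\sqrt a\big)\le\cosh\kappa. \tag{9}
$$

For $a\le1/4$, convexity gives ${\rm artanh}\sqrt a\le\sqrt a\,\ln3$. Since $\ln2/(2\ln3)>0.3$, we then have

$$
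2^{-n-1}\le\exp\big(-0.3\,\kappa/\sqrt a\big). \tag{10}
$$

Suppose first that $q$, $m$ and $\tau_0$ are known. Choose $a=(\delta/\tau_0)^{1/(mq)}$ and $\cosh^m\kappa=\Lambda$, and multiply $m$ copies of the block,

$$
\tau_I=\tau_0\,(t_{i_1}\cdots t_{i_m})^q,\qquad w_I=w_{i_1}\cdots w_{i_m}. \tag{11}
$$

The lowest cutoff is $\delta$, and $\sum|w_I|\le\Lambda$ by (9). The function $\Phi(z)=\phi(qz)^m$ has the required zeros. For $\delta\le4^{-mq}\tau_0$, eqs. (7) and (10) give

$$
\boxed{\;|S_W-\sigma|\le\Lambda M\exp\Big[-0.3\,\kappa\,(\tau_0/\delta)^{1/(2mq)}\Big].\;} \tag{12}
$$

For a complicated observable we will not know $q$, $m$ or $\tau_0$. We can do without them by using one block for every root of $\tau$. For $r=1,2,\dots$, take the block with

$$
a_r=\delta^{1/(2r^2(r+1))},\qquad\cosh\kappa_r=\Lambda^{1/(r(r+1))}, \tag{13}
$$

and set

$$
\tau_I=\sqrt\delta\;\prod_{r\ge1}\big(t^{(r)}_{i_r}\big)^r,\qquad w_I=\prod_{r\ge1}w^{(r)}_{i_r}. \tag{14}
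$$

At fixed $\delta<1$, $a_r$ increases to one and $\kappa_r$ decreases to zero. The degrees $n_r$ are thus nonincreasing and eventually vanish, so there are only finitely many cutoffs. Because $\sum_r1/(r(r+1))=1$, the products converge, the lowest cutoff is exactly $\delta$, and $\sum|w_I|\le\Lambda$. No cutoff exceeds $\sqrt\delta$.

We now have $\Phi(z)=(\sqrt\delta/\tau_0)^z\prod_r\phi_r(rz)$. At $z=k/q$, the factor with $r=lq$ is $\phi_{lq}(lk)$, which vanishes if $lk\le n_{lq}$. The $m$ factors with $l=1,\dots,m$ therefore all vanish whenever $mk\le n_{mq}$. Eq. (7) applies with $n=\lfloor n_{mq}/m\rfloor$, for which $n+1\ge(n_{mq}+1)/m$.

As soon as $\sqrt\delta\le\tau_0$ and $a_{mq}\le1/4$, we obtain

$$
\boxed{\;|S_W-\sigma|\le\Lambda M\exp\Big[-\frac{0.3\,\kappa_r}m\;\delta^{-1/(4r^2(r+1))}\Big],\qquad r=mq.\;} \tag{15}
$$

This is the second result. The process enters the bound, but it does not enter the weight (14).

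Both weights stay close to one. The positive $w_I$ sum to at most $1+\eta$, and the negative ones to at least $-\eta$. For $\tau>\delta$, $W(\tau)$ is a partial sum which includes the lowest cutoff, whose coefficient is at least one. Hence

$$
W(\tau)=0\quad(\tau<\delta),\qquad|W(\tau)-1|\le\eta\quad(\tau>\delta). \tag{16}
$$

For $\eta<1$, no event changes sign. By the triangle inequality, the Monte Carlo error of $S_W$ is at most $1+2\eta$ times the largest of the errors of the $S(\tau_I)$, whatever their correlations.

To reach an accuracy $E$, a method with a power-law error needs $\ln(1/\delta)$ of order $\ln(1/E)$. With either weight, order $\ln\ln(1/E)$ suffices. If the variance per event grows as $\ln^p(1/\delta)$, the number of events needed falls from order $E^{-2}\ln^p(1/E)$ to order $E^{-2}[\ln\ln(1/E)]^p$.

## Limits on Extrapolation

Could a better weight, or a nonlinear fit, improve the exponent in (12)? To rule this out, I construct a cutoff dependence of the form (5) which is nearly invisible above $\delta$ but has a sizeable limit at zero. The construction is a variant of the contour integral for Müntz–Legendre polynomials [19]. For an integer $N\ge2$, let

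$$
G(z)=\frac1{(1+z)^2}\Bigg[\frac1N\prod_{l=1}^{N-1}\frac{l+1+z}{l-z}\Bigg]^m,\qquad h(x)=-\frac1{2\pi i}\int_{-1/2-i\infty}^{-1/2+i\infty}\frac{dz}z\,G(z)\,x^z. \tag{17}
$$

For $0<x\le1$ we can close the contour to the right. Since $G(0)=1$, this gives

$$
h(x)=1+\sum_{k=1}^{N-1}\sum_{j=0}^{m-1}h_{kj}\,x^k\frac{\ln^jx}{j!},\qquad h_{kj}=\frac1{2\pi i}\oint_{|z-k|=1/2}\frac{dz}z\,(z-k)^j\,G(z), \tag{18}
$$

with real coefficients.

On the line $z=-1/2+i\omega$, each ratio in the product has modulus one, so $|G|=N^{-m}/(\omega^2+1/4)$. Integrating over $\omega$, and using $|z|\ge1/2$, we find

$$
|h(x)|\le2N^{-m}x^{-1/2},\qquad|h'(x)|\le N^{-m}x^{-3/2}. \tag{19}
$$

On the circle $|z-k|=1/2$, each numerator in the product has modulus below $2N$. The product of the denominators has modulus at least

$$
2^{1-N}(k-1)!\,(N-1-k)!\;\ge\;2^{3-2N}(N-2)!\,.
$$

The bracket in (17) is thus bounded by $2^{3N-4}N^{N-2}/(N-2)!\le(8e)^N/16$. It follows that $|h_{kj}|\le(8e)^{mN}16^{-m}$, and

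$$
\sum_{k,j}2^k|h_{kj}|\le(16e)^{mN}<e^{4mN}. \tag{20}
$$

Now fix $\delta<\tau_0$, and put

$$
b=(\delta/\tau_0)^{1/q},\qquad N=\big\lceil(4\Lambda)^{1/m}\,b^{-1/(2m)}\big\rceil,\qquad A=Me^{-4mN}. \tag{21}
$$

The functions $\Delta=\pm A(h-1)$ satisfy (5), and $N^{-m}b^{-1/2}\le1/(4\Lambda)$.

Consider any measurable weight with $|W|\le\Lambda$ which vanishes below $\delta$ and equals one above $\tau_0$. Slicing replaces the fraction $1-W$ of the cross section by its leading-power approximation, so its error is $\int_0^{\tau_0}(1-W)\,d\Delta$. For $\Delta=A(h-1)$, eq. (19) shows that the error has modulus

$$
A\,\Big|h(1)-1-\int_b^1dx\;W\,h'\Big|\;\ge\;A\Big[1-2N^{-m}-2\Lambda N^{-m}\big(b^{-1/2}-1\big)\Big]\;\ge\;\frac A2. \tag{22}
$$

Consider next any rule, linear or not, which estimates $\sigma$ from the values of $S$ on $[\delta,\tau_0]$. Call it stable if changing those values by at most $E$ changes the estimate by at most $\Lambda E$. The inputs $S=\pm Ah$ differ by at most $A/\Lambda$ on that interval, by (19). Their estimates then differ by at most $A$, while their limits $\sigma=\pm A$ differ by $2A$. One of the two estimates is wrong by at least $A/2$.

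Rounding up in (21) costs at most a factor of two. For every bounded weight and every stable rule, there is therefore a cutoff dependence obeying (5) for which

$$
\boxed{\;|{\rm error}|\ge\frac M2\exp\Big[-8m\,(4\Lambda)^{1/m}\,(\tau_0/\delta)^{1/(2mq)}\Big].\;} \tag{23}
$$

Together with (12), this is the third result. The two bounds contain the same power of $\delta$, although the constants multiplying it differ.

I should caution against expecting exponential gains at present-day cutoffs. At N³LO the first power correction typically carries five logarithms, so that $m\ge6$ and the exponent is at most $1/12$. The universal weight reaches its asymptotic regime later still. Eq. (23) shows that this slow onset cannot be avoided by any stable method which knows only eq. (5).

## Two-Jet Production

The simplest example is $e^+e^-\to q\bar q$ at NLO. Let $y_1$ and $y_2$ be the quark–gluon and antiquark–gluon invariants in units of $Q^2$. In units of the Born cross section times $\alpha_sC_F/2\pi$, the real-emission cross section is

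$$
d\sigma=\frac{(1-y_1)^2+(1-y_2)^2}{y_1y_2}\,dy_1\,dy_2. \tag{24}
$$

If we slice the total cross section in the smallest of the three invariants, $R$ is the known JADE three-jet rate [20],

$$
R=(3-6\delta)\ln\frac\delta{1-2\delta}+2\ln^2\frac\delta{1-\delta}+\frac52-6\delta-\frac92\delta^2+4\,{\rm Li}_2\Big(\frac\delta{1-\delta}\Big)-\frac{\pi^2}3. \tag{25}
$$

This exhibits eq. (5) explicitly, with $q=1$, $m=2$ and, say, $\tau_0=1/5$. The series begins

$$
\Delta=(4-2\ln\delta)\,\delta+\big(2\ln\delta-\tfrac72\big)\,\delta^2+\cdots. \tag{26}
$$

The weight (11) replaces this $\delta\ln\delta$ error by $O(\exp(-c\,\delta^{-1/4}))$.

The same process shows that the lower bound on weights is attained by actual QCD observables. Take $\tau=\min(y_1,y_2)$, $Y=\max(y_1,y_2)$ and $\tau_0\le1/3$. Let $O$ vanish on two-parton states and for $\tau>\tau_0$, and otherwise set

$$
O=\frac{P_1(x)\,\theta(\tau_0-Y)+P_2(x)\,\theta(Y-\tau_0)\,\theta(2\tau_0-Y)}{(1-y_1)^2+(1-y_2)^2}. \tag{27}
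$$

Here $P_1$ and $P_2$ are polynomials without constant term. This observable is bounded and subanalytic, and it vanishes in the soft and collinear limits. Integrating over $Y$ gives

$$
-\tau\,\Delta'(\tau)=-2q\,P_1(x)\ln x+2\ln2\;P_2(x).
$$

Every finite sum of the form (5) with $m=2$ arises in this way, including the one used in (22).

## Prompt Photons

Isolation can change the leading power of the cutoff error [21]. The authors of ref. [4] report that the existing remedies do not appear to extend to their N³LO diphoton calculation. For the weight (14), it only matters whether isolation satisfies assumption (b).

The one delicate point is that a rapidity is the logarithm of an algebraic function $\rho$ of the momentum, and is unbounded. For any fixed $R_0$, however, $\min(\Delta R_{ij},R_0)$ involves $\ln(\rho_i/\rho_j)$ only for $e^{-R_0}\le\rho_i/\rho_j\le e^{R_0}$. The azimuthal separation involves only the inverse of the cosine restricted to $[0,\pi]$. This truncated distance is therefore subanalytic.

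A fixed-cone criterion is one inequality on the transverse energy within a bounded distance of the photon. A smooth-cone criterion [22] is one such inequality for each parton in the cone, with a limit proportional to a power of $1-\cos\Delta R$. Both are subanalytic when that power is rational, and so is the hybrid criterion of ref. [4]. Eq. (15) thus applies to these observables without our having to find out which fractional powers they generate.

## Jet Algorithms and Parton Distributions

At fixed order there are finitely many partons, and so finitely many clustering histories. In the JADE and Durham algorithms, each history is selected by inequalities among algebraic functions. Jet momenta and cuts on them are then subanalytic. The slicing variables $|s_{ij}|$, $q_T$ and $N$-jettiness are subanalytic too, the last even when minimized over its axes.

The inclusive $k_T$, Cambridge/Aachen and anti-$k_T$ algorithms [23] never merge a pair separated by more than the jet radius. They are unchanged if $\Delta R_{ij}$ is truncated at twice that radius, so the argument of the previous section applies. Cone algorithms test finitely many subsets of partons for stability. These tests, and the split–merge step, also involve only bounded rapidity differences.

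Finally, suppose the cuts confine momentum fractions and scales to compact ranges away from zero. The parton distributions used in numerical programs are piecewise polynomials in the logarithms of these variables. On such ranges they satisfy (b), as does the running coupling. An exact endpoint factor $(1-x)^\beta$ with irrational $\beta$ is not covered by the proof given here.

The proof also gives no numerical value for $\tau_0$. Closely spaced interpolation knots, or cuts near a kinematic boundary, may make it small. Estimating it for realistic observables would tell us how soon the behavior in eq. (12) sets in.
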